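\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Homogenization of nonlinear filters:\\ A second moment approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imkeller, Namachchivaya, Perkowski and Yeong showed that the optimal filter for
the slow part of a two time scale diffusion lies within $O(\sqrt\eps)$ of a
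homogenized filter. We give a short proof that needs neither backward SPDEs nor
backward doubly stochastic differential equations. Hypercontractivity bounds
every moment of the error by a second moment, and this second moment is a weak
averaging error for two independent copies of the signal.
\end{abstract}

\section{Introduction}

A filter computes the conditional law of a hidden signal from noisy
observations. Its numerical cost grows quickly with the dimension of the signal.
If the signal has slow and fast components, and only the slow ones are of
interest, it is therefore attractive to average out the fast components and to
feed the observations into the filter of the reduced model.
\citet{INPY} justified this procedure with an explicit rate. The purpose of this
paper is to give a simpler proof of their result.

The signal and the observation are
\begin{equation}\label{eq:system}
\begin{aligned}
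dX^\eps_t&=b(X^\eps_t,Z^\eps_t)\,dt+\sigma(X^\eps_t,Z^\eps_t)\,dV_t,\\
dZ^\eps_t&=\eps^{-1}f(X^\eps_t,Z^\eps_t)\,dt
   +\eps^{-1/2}g(X^\eps_t,Z^\eps_t)\,dW_t,
\end{aligned}
\end{equation}
and
\[
dY^\eps_t=h(X^\eps_t,Z^\eps_t)\,dt+dB_t,\qquad Y^\eps_0=0 .
\]
Let $\pi^{\eps,x}_T$ be the conditional law of $X^\eps_T$ given the observations
up to time $T$. Let $\pi^0_T$ be the output of the filter for the averaged
model, run on the same observations.

\begin{thm*}[\citealp{INPY}]
Under the hypotheses of Theorem~\ref{thm:main}, given $p\ge1$ and $T\ge0$ we have
\[
\E_\Q\big[|\pi^{\eps,x}_T(\phi)-\pi^0_T(\phi)|^p\big]^{1/p}
\le C\sqrt\eps\,\|\phi\|_{4,\infty},\qquad \phi\in C^4_b,
\]
with $C$ independent of $\eps$ and $\phi$. Moreover
$\E_\Q[\mathbf d(\pi^{\eps,x}_T,\pi^0_T)]\le C\sqrt\eps$ for a metric
$\mathbf d$ that induces weak convergence.
\end{thm*}

The original proof passes to the backward SPDE dual to the Zakai equation and
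splits its solution into a leading term, a corrector and a remainder. It then
represents the last two by backward doubly stochastic differential equations
(BDSDEs) and estimates them, together with derivatives of the corrector. We
instead integrate out the observation at the very beginning. What remains is one
application of It\^o's formula to a deterministic test function.

Apart from the basic formulas of filtering and stochastic calculus, we use three
known results, each stated where it is needed: Nelson's inequality, the
solvability of the Poisson equation for the fast motion, and Oleinik's estimate
for degenerate parabolic equations. The last two take the place of the
transition function estimates and the SPDE regularity theory that the original
proof imports. None of the three involves a filter or the parameter $\eps$.

Section~\ref{sec:form} defines the two filters and discusses earlier work.
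Section~\ref{sec:main} explains the idea and states the theorem precisely. In
Section~\ref{sec:rep} the error is bounded in terms of two copies of the signal.
Section~\ref{sec:prelim} collects the preliminary estimates, and
Section~\ref{sec:proof} completes the proof.

\section{Formulation of the multiscale filtering problem}\label{sec:form}

In \eqref{eq:system}, the processes $X^\eps$, $Z^\eps$ and $Y^\eps$ take values
in $\R^m$, $\R^n$ and $\R^d$, and $\eps\in(0,1]$. Under the probability $\Q$,
the noises $V,W,B$ are independent standard Brownian motions. The initial value
$(X^\eps_0,Z^\eps_0)$ is independent of them and has a fixed law. We write $^*$
for transposition and $a=\sigma\sigma^*$. The generator of the signal is
$\eps^{-1}\L_F+\L_S$, where
\[
\L_F=f^*\nabla_z+\tfrac12\operatorname{tr}(gg^*\nabla_z^2),\qquad
\L_S=b^*\nabla_x+\tfrac12\operatorname{tr}(a\nabla_x^2).
\]
Under the assumptions of Section~\ref{sec:main}, for each fixed $x$ the
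diffusion generated by $\L_F$ has a unique stationary law $\mu(x,dz)$. Put
\[
\bar\theta(x)=\int\theta(x,z)\,\mu(x,dz),\qquad
\bar\L=\bar b^*\nabla_x+\tfrac12\operatorname{tr}(\bar a\nabla_x^2).
\]
We will see that $\bar b,\bar a,\bar h\in C^6_b$. In particular
$\bar\sigma:=\bar a^{1/2}$ is Lipschitz \citep[Section~5.2]{SV}. Let $X^0$ be
the diffusion with coefficients $\bar b,\bar\sigma$ whose initial law is that of
$X^\eps_0$. We take it independent of everything else.

Fix $T$ and let $\Y$ be the completed $\sigma$-field generated by
$(Y^\eps_t)_{t\le T}$. For $\eta,\eta'\in L^2([0,T];\R^d)$ write
\[
\langle\eta,\eta'\rangle_T=\int_0^T\eta_t^*\eta'_t\,dt,\qquad
\cE(\eta)=\exp\Big(\int_0^T\eta_t^*\,dY^\eps_t
  -\tfrac12\langle\eta,\eta\rangle_T\Big).
\]
We use the same notation for the bounded processes
$H^\eps_t=h(X^\eps_t,Z^\eps_t)$ and $H^0_t=\bar h(X^0_t)$. Define $\P$ by
$d\P=\cE(H^\eps)^{-1}d\Q$. By Girsanov's theorem, under $\P$ the process
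$Y^\eps$ is a Brownian motion on $[0,T]$, it is independent of
$(X^\eps,Z^\eps,X^0)$, and the law of this triple is unchanged. The unnormalized
filters are
\begin{equation}\label{eq:rho}
\rho^{\eps,x}_T(\phi)=\E_\P\big[\phi(X^\eps_T)\,\cE(H^\eps)\,\big|\,\Y\big],
\qquad
\rho^{0}_T(\phi)=\E_\P\big[\phi(X^0_T)\,\cE(H^0)\,\big|\,\Y\big],
\end{equation}
and their normalizations are the random probability measures
\[
\pi^{\eps,x}_T=\rho^{\eps,x}_T/\rho^{\eps,x}_T(1),\qquad
\pi^0_T=\rho^0_T/\rho^0_T(1).
\]
The Kallianpur--Striebel formula gives
$\pi^{\eps,x}_T(\phi)=\E_\Q[\phi(X^\eps_T)\,|\,\Y]$. As $T$ varies, $\rho^0$ is
the unique solution of the homogenized Zakai equation
\[
d\rho^0_t(\phi)=\rho^0_t(\bar\L\phi)\,dt+\rho^0_t(\phi\bar h^*)\,dY^\eps_t,
\qquad \rho^0_0(\phi)=\E_\Q[\phi(X^\eps_0)];
\]
see \citet{BC} and \citet{Roz}. Thus $\pi^0$ is the homogenized filter of
\citet{INPY}, who also use the representation \eqref{eq:rho}. We work with
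\eqref{eq:rho} only.

Homogenization of filters was studied in various settings by \citet{BB},
\citet{Kushner}, \citet{KLS}, \citet{Ichihara} and \citet{PSN}. The closest work
to ours is \citet{INPY}, to whom the theorem is due. \citet{BNPb} extended the
rate to correlated noise, again by means of the dual SPDE and BDSDEs.
\citet{BNPa} use Poisson correctors for a more general model and obtain
convergence in probability. For observations in discrete time, a rate was given
by \citet{Papa}.

The tools that we combine are known. Writing a second moment as a Feynman--Kac
functional of two independent paths is standard for the stochastic heat equation
\citep{BeCa}. Bounding a $p$th moment by a second moment at a higher noise
intensity, through hypercontractivity, is the device that \citet{Le} used for
the parabolic Anderson model. Lemma~\ref{lem:weak} is the perturbed test
function method \citep{PSV,Kushner}; for weak averaging rates of order $\eps$
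see \citet{RSX} and the references there. Our contribution is to apply the first
two ideas to the \emph{difference} of the two filters, after which the third
suffices. We are not aware of an earlier proof along these lines.

\section{Second moments of the filters and the main result}\label{sec:main}

Our starting point is the Gaussian identity
\begin{equation}\label{eq:gauss}
\E_\P[\cE(\eta)\cE(\eta')]=e^{\langle\eta,\eta'\rangle_T}
\qquad\text{for deterministic }\eta,\eta'.
\end{equation}
It turns the mean of a product of two unnormalized filters into an expectation
over two independent signals, in which the observation no longer appears.
Expanding the square of $\rho^{\eps,x}_T(\phi)-\rho^0_T(\phi)$ gives three such
expectations, with coefficients $1,-2,1$. Averaging shows that all three equal
the same number up to $O(\eps)$. So the mean square error is $O(\eps)$, which
explains the rate $\sqrt\eps$. Higher moments will cost nothing more than
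multiplying $h$ by a constant.

We write $\theta\in C^{k,l}_b$ if the derivatives $D_x^\alpha D_z^\beta\theta$
with $|\alpha|\le k$, $|\beta|\le l$ exist and are bounded and continuous. For
functions of $x$ we set
$\|\phi\|_{k,\infty}=\sum_{|\alpha|\le k}\|D^\alpha\phi\|_\infty$. The
assumptions are as follows.

\begin{itemize}
\item[] (H$_{\rm erg}$) \ $\lambda I\le gg^*\le\Lambda I$ for some
$0<\lambda\le\Lambda<\infty$, and $\sup_x z^*f(x,z)\to-\infty$ as $|z|\to\infty$.
\item[] (H$_{\rm reg}$) \ $b,\sigma,f,g,h\in C^{7,1}_b$.
\end{itemize}

\begin{thm}\label{thm:main}
Suppose that \textup{(H$_{\rm erg}$)} and \textup{(H$_{\rm reg}$)} hold and that
$Z^\eps_0$ has moments of all orders. Given $p\ge1$ and $T\ge0$, there is a
constant $C$ such that, for all $\eps\in(0,1]$ and $\phi\in C^4_b(\R^m)$,
\begin{equation}\label{eq:main}
\E_\Q\big[|\pi^{\eps,x}_T(\phi)-\pi^0_T(\phi)|^p\big]^{1/p}
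\le C\sqrt\eps\,\|\phi\|_{4,\infty}.
\end{equation}
Furthermore, the weak topology on probability measures on $\R^m$ is induced by a
metric $\mathbf d$ with the following property: for each $T\ge0$ there is $C$
such that $\E_\Q[\mathbf d(\pi^{\eps,x}_T,\pi^0_T)]\le C\sqrt\eps$ for all
$\eps\in(0,1]$.
\end{thm}

This contains Theorem~3.1 of \citet{INPY}. There the ellipticity condition is
the same, and it is assumed that $\sup_xz^*f(x,z)\le-C|z|^\alpha$ for large
$|z|$ and some $C,\alpha>0$, that $f,g,h\in C^{8,4}_b$ and
$b,\sigma\in C^{7,4}_b$, and that $X^\eps_0$ also has all moments.

From now on, $C$ denotes constants that may depend on $p$, $T$, the coefficients
and the moments of $Z^\eps_0$, but not on $\eps$ or on the test function.

\section{Probabilistic representation by two copies of the signal}\label{sec:rep}

Write $\|\cdot\|_p$ for the norm of $L^p(\P)$. For $0<r\le1$, let $\Gamma_r$ be
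the Ornstein--Uhlenbeck operator on $L^2(\Y,\P)$. It multiplies the $j$th Wiener
chaos of $Y^\eps$ by $r^j$, so that
\[
\Gamma_r\,\cE(\eta)=\cE(r\eta).
\]
The hypercontractive inequality of \citet{Nelson}, see
\citet[Theorem~1.4.1]{Nualart}, states that
\begin{equation}\label{eq:nelson}
\|\Gamma_rF\|_p\le\|F\|_2\qquad
\text{for } p\ge2,\quad r=(p-1)^{-1/2},\quad F\in L^2(\Y,\P).
\end{equation}

Let $\nu_1$ be the law of $(X^\eps_T,H^\eps)$ and $\nu_0$ the law of
$(X^0_T,H^0)$, both on $\R^m\times L^2([0,T];\R^d)$.

\begin{prop}\label{prop:two}
Let $p\ge2$ and let $\phi$ be bounded and measurable. For $i,j\in\{0,1\}$ put
\[
A_{ij}=\iint\phi(x)\phi(x')\,e^{(p-1)\langle\eta,\eta'\rangle_T}\,
\nu_i(dx,d\eta)\,\nu_j(dx',d\eta').
\]
Then
\[
\|\rho^{\eps,x}_T(\phi)-\rho^0_T(\phi)\|_p^2\le A_{11}-2A_{10}+A_{00}.
\]
\end{prop}

\begin{proof}
Let $\nu=\nu_1-\nu_0$ and $r=(p-1)^{-1/2}$, and define
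\[
F=\int\phi(x)\,\cE(\eta/r)\,\nu(dx,d\eta).
\]
This is a Bochner integral in $L^2(\Y,\P)$. Indeed, $\eta$ is bounded on the
support of $\nu$ because $h$ is bounded, and by \eqref{eq:gauss} the map $\cE$
into $L^2(\Y,\P)$ is continuous and bounded on bounded sets. Since the signals
are independent of $Y^\eps$ under $\P$, the conditional expectations in
\eqref{eq:rho} are integrals against $\nu_1$ and $\nu_0$. Hence
\[
\rho^{\eps,x}_T(\phi)-\rho^0_T(\phi)
=\int\phi(x)\,\cE(\eta)\,\nu(dx,d\eta)=\Gamma_rF .
\]
By \eqref{eq:nelson} and then \eqref{eq:gauss},
\[
\|\Gamma_rF\|_p^2\le\|F\|_2^2
=\iint\phi(x)\phi(x')\,e^{(p-1)\langle\eta,\eta'\rangle_T}\,
\nu(dx,d\eta)\,\nu(dx',d\eta').
\]
Expanding $\nu\otimes\nu$ and using $A_{01}=A_{10}$ gives the claim.
\end{proof}

The sharp constant in \eqref{eq:nelson} is a convenience only. Iterating the
Burkholder--Davis--Gundy inequality gives $\|F_j\|_p\le K_p^j\|F_j\|_2$ for $F_j$
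in the $j$th chaos. Summing over $j$ gives $\|\Gamma_rF\|_p\le2\|F\|_2$ for
$r=1/(2K_p)$, and this elementary bound would serve equally well below.

\section{Preliminary estimates}\label{sec:prelim}

The results of this section hold in all dimensions $m$ and $n$. The first two
are quoted from the literature.

\begin{prop}[Poisson equation]\label{prop:poisson}
Assume \textup{(H$_{\rm erg}$)}, and let $f,g,\theta\in C^{k+1,1}_b$ with
$k\ge5$. Then $\mu(x,\cdot)$ exists and is unique, and $\bar\theta\in C^k_b$.
Moreover, there are $\Phi\in C^2(\R^{m+n})$ and constants $C,q$ such that
\[
\L_F\Phi=\bar\theta-\theta,\qquad
\sum_{|\alpha|\le2}|D_x^\alpha\Phi(x,z)|\le C(1+|z|^q).
\]
\end{prop}

Results of this kind go back to \citet{PV}. The version above is contained in
Theorem~2.1 and Lemma~3.2 of \citet{RX}, taken with H\"older exponents $1/2$ in
the fast variable and $k+1/2$ in the slow variable. With $k=6$ it shows that
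$\bar b,\bar a,\bar h\in C^6_b$ under \textup{(H$_{\rm reg}$)}.

\begin{prop}[Oleinik's estimate]\label{prop:oleinik}
Let $\bar b,\bar a,\bar c,\psi\in C^5_b$, with $\bar a$ positive semidefinite.
Then
\begin{equation}\label{eq:pde}
\partial_tu+\bar\L u+\bar c\,u=0,\qquad u(T,\cdot)=\psi,
\end{equation}
has a unique bounded classical solution on $[0,T]\times\R^m$. Its
$x$-derivatives of order at most $4$ are jointly continuous, and
\[
\sup_{t\le T}\|u(t,\cdot)\|_{4,\infty}\le C\|\psi\|_{4,\infty},
\]
where $C$ depends only on $T$ and the coefficients.
\end{prop}

This is due to \citet{Oleinik}; see \citet[Section~3.2]{SV}. It requires neither
ellipticity nor a smooth square root of $\bar a$.

We also need moments of the fast motion, uniformly in $\eps$. Bounds of this
type are due to \citet{Ver}. A time-dependent Lyapunov function gives a direct
proof.

\begin{prop}\label{prop:moments}
Let the coefficients of \eqref{eq:system} be bounded and Lipschitz, and assume
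\textup{(H$_{\rm erg}$)}. For each $q\ge1$ there is $C$ such that, for all
$t\ge0$ and $\eps>0$,
\[
\E\big[(1+|Z^\eps_t|^2)^q\big]\le\E\big[(1+|Z^\eps_0|^2)^q\big]+C .
\]
\end{prop}

\begin{proof}
Put $v=1+|z|^2$ and $G(s,z)=v^{q+2}(v+s)^{-2}$ for $s\ge0$. Then $0<G\le v^q$,
with equality at $s=0$. Regarding $G$ as a function of $(s,v)$, we have
\[
\frac{qG}{v}\le\partial_vG\le\frac{(q+2)G}{v},\qquad
\partial_v^2G\le\frac{(q+2)^2G}{v^2},\qquad
-\partial_sG\le\frac{2G}{v}.
\]
Since $|g^*z|^2\le\Lambda v$, it follows that
\[
(\L_F-\partial_s)G
=\partial_vG\,\L_Fv+2|g^*z|^2\,\partial_v^2G-\partial_sG
\le\partial_vG\,\L_Fv+\big(2\Lambda(q+2)^2+2\big)\frac Gv .
\]
Now $\L_Fv=2z^*f+\operatorname{tr}(gg^*)$ tends to $-\infty$ as $|z|\to\infty$,
uniformly in $x$. So the right side is negative for $z$ outside a fixed ball.
Inside that ball it is at most $C(1+s)^{-2}$. Thus
$(\L_F-\partial_s)G\le C(1+s)^{-2}$ everywhere. Apply It\^o's formula to
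$\tau\mapsto G((t-\tau)/\eps,Z^\eps_\tau)$ on $[0,t]$. Localization and Fatou's
lemma give
\[
\E[G(0,Z^\eps_t)]\le\E[G(t/\eps,Z^\eps_0)]+C\int_0^{t/\eps}(1+s)^{-2}\,ds,
\]
which proves the claim.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin with an averaging estimate in which there is no observation. It is
stated for a general system because it will be applied to pairs of signals.

\begin{lem}\label{lem:weak}
Consider a system of the form \eqref{eq:system}, in any dimensions, and a real
function $c(x,z)$. Assume that \textup{(H$_{\rm erg}$)} holds, that $\sigma$ is
bounded and Lipschitz, that $b,a,f,g,c\in C^{6,1}_b$, and that $Z^\eps_0$ has
moments of all orders. For $\psi\in C^5_b$, let $u$ solve \eqref{eq:pde}. Then
\[
\bigg|\E\Big[\psi(X^\eps_T)\exp\Big(\int_0^Tc(X^\eps_t,Z^\eps_t)\,dt\Big)\Big]
-\E[u(0,X^\eps_0)]\bigg|\le C\eps\,\|\psi\|_{4,\infty}.
\]
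\end{lem}

\begin{proof}
Write
\[
\A=\L_S+c=\sum_{|\alpha|\le2}\theta_\alpha(x,z)D_x^\alpha,\qquad
\bar\A=\bar\L+\bar c=\sum_{|\alpha|\le2}\bar\theta_\alpha(x)D_x^\alpha .
\]
Proposition~\ref{prop:poisson} with $k=5$ shows that
$\bar\theta_\alpha\in C^5_b$, so Proposition~\ref{prop:oleinik} applies to $u$.
It also provides functions $\Phi_\alpha$ with
$\L_F\Phi_\alpha=\bar\theta_\alpha-\theta_\alpha$. Define the corrector
\[
w(t,x,z)=\sum_{|\alpha|\le2}\Phi_\alpha(x,z)\,D_x^\alpha u(t,x).
\]
Since $\partial_tD_x^\alpha u=-D_x^\alpha\bar\A u$ for $|\alpha|\le2$, the
function $w$ is $C^1$ in $t$ and $C^2$ in $(x,z)$. The expression
$(\partial_t+\A)w$ contains at most two $x$-derivatives of $\Phi_\alpha$ and at
most four of $u$. The same two propositions therefore give, for some $q\ge2$,
\begin{equation}\label{eq:w}
|w|+|(\partial_t+\A)w|\le C(1+|z|^q)\,\|\psi\|_{4,\infty}.
\end{equation}
By construction $\L_Fu=0$ and $\L_Fw=(\bar\A-\A)u=-(\partial_t+\A)u$. Hence
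\[
(\partial_t+\eps^{-1}\L_F+\A)(u+\eps w)=\eps\,(\partial_t+\A)w .
\]
Let $K_t=\exp(\int_0^tc(X^\eps_s,Z^\eps_s)\,ds)$, so that
$K_t\le e^{T\|c\|_\infty}$. By It\^o's formula,
\[
M_t=K_t\,(u+\eps w)(t,X^\eps_t,Z^\eps_t)
-\eps\int_0^tK_s\,\big((\partial_s+\A)w\big)(s,X^\eps_s,Z^\eps_s)\,ds
\]
is a local martingale. By \eqref{eq:w} it is dominated by a multiple of
$1+\sup_{t\le T}|Z^\eps_t|^q$, which is integrable for each fixed $\eps$ because
$f$ and $g$ are bounded. So $\E[M_T]=\E[M_0]$. Using \eqref{eq:w} on the three
terms that contain $w$, we obtain
\[
\big|\E[K_T\,\psi(X^\eps_T)]-\E[u(0,X^\eps_0)]\big|
\le C\eps\,\|\psi\|_{4,\infty}\,\sup_{t\le T}\E\big[1+|Z^\eps_t|^q\big].
\]
The supremum is bounded uniformly in $\eps$ by Proposition~\ref{prop:moments}.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:main}.
The next lemma is the central step.

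\begin{lem}\label{lem:rho}
For $p\ge2$ and $\phi\in C^5_b$,
\[
\|\rho^{\eps,x}_T(\phi)-\rho^0_T(\phi)\|_p\le C\sqrt\eps\,\|\phi\|_{4,\infty}.
\]
\end{lem}

\begin{proof}
Call \eqref{eq:system} system $1$, and put $h_1=h$. Let system $0$ be obtained
from it by replacing $b,\sigma$ with $\bar b,\bar\sigma$, keeping the fast
equation and the initial law, and put $h_0=\bar h$. The slow component of system
$0$ is autonomous and has the law of $X^0$.

Fix $i,j\in\{0,1\}$. Let $(X,Z)$ and $(X',Z')$ be independent solutions of
systems $i$ and $j$. The quantity $A_{ij}$ of Proposition~\ref{prop:two} is
\[
A_{ij}=\E\Big[\psi(X_T,X'_T)\exp\Big(\int_0^Tc(X_t,X'_t,Z_t,Z'_t)\,dt\Big)\Big],
\]
where
\[
\psi(x,x')=\phi(x)\phi(x'),\qquad
c(x,x',z,z')=(p-1)\,h_i(x,z)^*h_j(x',z').
\]

The pair is again a system of the form \eqref{eq:system}, with slow variable
$(x,x')$, fast variable $(z,z')$ and block diagonal diffusion matrices. It
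satisfies the hypotheses of Lemma~\ref{lem:weak}. Regularity holds by
(H$_{\rm reg}$) and because $\bar b,\bar a,\bar h\in C^6_b$, and ellipticity
holds block by block. For the drift condition, note that
$\kappa(z)=\sup_xz^*f(x,z)$ is bounded above and tends to $-\infty$. Therefore
$\kappa(z)+\kappa(z')\to-\infty$ as $|(z,z')|\to\infty$.

When $(x,x')$ is frozen, the two fast components move independently, so their
stationary law is $\mu(x,\cdot)\otimes\mu(x',\cdot)$. Equation \eqref{eq:pde}
for the pair is therefore
\[
\partial_tu+(\bar\L_x+\bar\L_{x'})u+(p-1)\,\bar h(x)^*\bar h(x')\,u=0,
\qquad u(T,\cdot)=\psi .
\]
\emph{This equation does not depend on $i$ or $j$}, and neither does the law of
$(X_0,X'_0)$. Since $\|\psi\|_{4,\infty}\le\|\phi\|_{4,\infty}^2$,
Lemma~\ref{lem:weak} gives
\[
|A_{ij}-A|\le C\eps\,\|\phi\|^2_{4,\infty}
\]
with the same number $A=\E[u(0,X_0,X'_0)]$ for all $i,j$. This number cancels in
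$A_{11}-2A_{10}+A_{00}$, and Proposition~\ref{prop:two} finishes the proof.
\end{proof}

It remains to normalize and to return to $\Q$. This step is standard; compare
\citet[Chapter~9]{BC} and \citet[Section~6]{INPY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\ge1$ and suppose first that $\phi\in C^5_b$. Write
$\Delta=\rho^{\eps,x}_T-\rho^0_T$ and $D=\rho^{\eps,x}_T(1)$. Then
\[
\pi^{\eps,x}_T(\phi)-\pi^0_T(\phi)=\frac ND,\qquad
N=\Delta(\phi)-\pi^0_T(\phi)\,\Delta(1).
\]
Since $|\pi^0_T(\phi)|\le\|\phi\|_\infty$, Lemma~\ref{lem:rho} applied to $\phi$
and to $1$ gives $\|N\|_{2p}\le C\sqrt\eps\,\|\phi\|_{4,\infty}$. By
\eqref{eq:rho}, $D$ is the density of $\Q$ with respect to $\P$ on $\Y$. So the
Cauchy--Schwarz inequality yields
\[
\E_\Q\big[|N/D|^p\big]=\E_\P\big[D^{1-p}|N|^p\big]
\le\E_\P[D^{-s}]^{1/2}\,\|N\|_{2p}^p,\qquad s=2p-2\ge0 .
\]
By Jensen's inequality, and then conditioning on $H^\eps$,
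\[
\E_\P[D^{-s}]\le\E_\P\big[\cE(H^\eps)^{-s}\big]
=\E_\P\big[e^{s(s+1)\langle H^\eps,H^\eps\rangle_T/2}\big]
\le e^{s(s+1)T\|h\|_\infty^2/2}.
\]
This proves \eqref{eq:main} for $\phi\in C^5_b$.

If $\phi\in C^4_b$, its mollifications $\phi^\delta$ lie in $C^5_b$, satisfy
$\|\phi^\delta\|_{4,\infty}\le\|\phi\|_{4,\infty}$, and converge uniformly to
$\phi$. Both filters are probability measures, so \eqref{eq:main} passes to the
limit.

Finally, choose a sequence $(\phi_j)_{j\ge1}$ in $C_c^\infty(\R^m)$ whose linear
span is dense in $C_0(\R^m)$, scaled so that $\|\phi_j\|_{4,\infty}\le1$. For
probability measures $\gamma,\gamma'$ set
\[
\mathbf d(\gamma,\gamma')=\sum_{j\ge1}2^{-j}\,|\gamma(\phi_j)-\gamma'(\phi_j)| .
\]
This is a metric. Convergence in $\mathbf d$ is convergence against all
functions in $C_0(\R^m)$, which for probability measures with a probability
measure as limit is weak convergence. The weak topology is metrizable, so
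$\mathbf d$ induces it. Summing \eqref{eq:main} with $p=1$ over $j$ gives
$\E_\Q[\mathbf d(\pi^{\eps,x}_T,\pi^0_T)]\le C\sqrt\eps$.
\end{proof}

\section{Conclusion and future directions}

The rate $\sqrt\eps$ for the filter is the square root of the weak averaging
rate $\eps$ for a pair of signals. Proposition~\ref{prop:two} uses only that the
signals are independent of the observation under $\P$ and that $h$ is bounded.
It therefore applies to any other approximation of the signal for which the weak
error of a pair can be estimated.

The same independence is the main limitation of the argument, and we have not
treated the correlated model of \citet{BNPb}. As in \citet{INPY}, the
coefficients are bounded and the constant grows with $T$. A bound that is uniform
in time would presumably have to use stability of the filter, which plays no
part here.

\end{document}
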